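\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}{Theorem}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\UC}{\mathrm{UC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PoC}{\mathrm{PoC}_{\mathrm{cost}}}

\title{The Price of Competition in Search and Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a dueling game two players each choose an algorithm, and the one whose algorithm does better on a random input wins. Immorlica, Kalai, Lucier, Moitra, Postlewaite, and Tennenholtz asked whether such competition improves or degrades expected performance. Dehghani, HajiAghayi, Mahini, and Seddighin bounded the loss by a constant factor in the ranking duel. For the compression and binary search duels they obtained only negative results, which use specially designed valuations.

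We answer the question for all duels in which the algorithms identify their input by yes/no questions. We prove a general principle: if a planner can always come within $r$ questions of the entropy, then \emph{every} minimax strategy comes within $O(r)$ questions of the entropy, and its excess has an exponential tail. This is tight up to the constant. Competition therefore costs only $O(1)$ bits in compression, $O(1)$ comparisons in binary search, and $O(m)$ comparisons in sorting $m$ items. For search trees with three-way comparisons it costs $O(\log \OPT)$.

We then solve the compression duel, a game posed by Cover, for all sources whose largest probability tends to zero. The equilibrium law of the codeword lengths is asymptotically unique, and its mean is given by the Takagi function. Each competitor loses at most $1/3+o(1)$ bits against the Huffman code, and $1/3$ is tight. A user who takes the shorter of the two codewords pays at most the entropy plus $o(1)$. On long blocks of a generic memoryless source, each competitor is $0.2912$ bits above the entropy and the user is $0.1687$ bits below it.
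\end{abstract}

\section{Introduction}

A provider that competes for users is rewarded for being better than its rival, and the margin does not matter. It will gladly make a minority of users much worse off in order to make a majority slightly better off. When the product is an algorithm, it is therefore unclear whether any of the classical guarantees on expected performance survive competition.

\medskip\noindent{\bf Dueling games.}
Immorlica et al.~\cite{duel} model this situation as a zero-sum game. Two players choose algorithms for the same problem, a request is drawn from a known distribution, and the algorithm with the lower cost on that request wins. Their examples include ranking, compression, and binary search. In each of these the classical solution can be beaten, so competing players have reason to abandon it. The main open question of~\cite{duel} is: \emph{``does competition between algorithms improve or degrade expected performance?''}

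\medskip\noindent{\bf Price of competition.}
Dehghani et al.~\cite{poc} measure the loss by the \emph{price of competition}, which compares the worst minimax strategy with the optimum. They prove constant bounds for the ranking duel, including a factor of $3$ for the expected rank. For compression and binary search they construct valuations under which a minimax strategy keeps an arbitrarily small fraction of the optimal welfare. These examples say nothing about the expected codeword length or the expected number of comparisons, which are the objectives for which the two problems were defined. This leads to the following question.
\begin{quote}
Efficient search and compression algorithms come close to the entropy of the input. Do algorithms whose only goal is to beat each other come close to it as well?
\end{quote}

\subsection{Our results}

We study \emph{query duels}. Each player chooses a decision tree that identifies the request using questions from a family $\Q$, and the tree that asks fewer questions wins. We write $\SC(\x)$ for the expected number of questions asked by a mixed strategy $\x$, $\OPT(p)$ for the minimum of this quantity under the prior $p$, and $H(p)$ for the entropy. Logarithms are in base $2$.

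\medskip\noindent{\bf General query duels:}
The \emph{redundancy} of a family of yes/no questions is $r=\max_\mu(\OPT(\mu)-H(\mu))$, where $\mu$ ranges over all priors~\cite{dfgm}. This parameter concerns the one-player problem only. Our first theorem shows that it also determines the worst-case distance of equilibria from the entropy, up to a universal constant.

\begin{result}[Redundancy principle]\label{r:main}
Let $\Q$ be any family of yes/no questions, with redundancy $r$. For every prior $p$ and every minimax strategy $\x$,
\[ \SC(\x)\le H(p)+130(r+1). \]
Moreover, for every integer $j\ge 0$, the probability that $\x$ asks at least $\log(1/p_\omega)+21(r+1)j$ questions on a random request $\omega$ is at most $2(5/7)^{j/2}$.
\end{result}

Since $\OPT(p)\ge H(p)$, the price of competition is $1+O(r/\OPT(p))$. No structure of $\Q$ is assumed.

Playing the optimal tree against $\x$ controls only about half of the requests. To control the others, we let the opponent follow a sample of $\x$ until the search falls behind an information-theoretic schedule. At that point she switches to an optimal tree for a reweighted prior. Since this deviation cannot be profitable, the weight of the requests that are behind schedule drops by a constant factor every $O(r)$ steps.

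We prove the principle in a more general form (Theorem~\ref{t:general}), which also covers three-way comparisons.

\begin{result}\label{r:apps}
For every prior, every minimax strategy has expected cost at most
\begin{itemize}
\item $\OPT+O(1)$ in the compression duel and in the duel of binary search by two-way comparisons;
\item $\OPT+O(m)$ in the duel of sorting $m$ items by comparisons;
\item $\OPT+O(\log(1+\OPT))$ in the binary search duel of~\cite{duel,poc}, where keys are stored at all nodes.
\end{itemize}
\end{result}

The dependence on $r$ is optimal, and arbitrary query duels admit no constant bound.

\begin{result}\label{r:lower}
There are yes/no families of arbitrarily large redundancy $r$ for which some minimax strategy costs $\OPT+\Omega(r)$. With multiway questions, the price of competition of a query duel with $n$ requests can be $\Omega(n^{1/4})$.
\end{result}

\noindent{\bf Compression duel:}
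Immorlica et al.\ point out that the user may gain from competition, because she can take the better of the two results. We denote her expected cost by $\UC(\x,\y)$. For compression we determine both $\SC$ and $\UC$ up to a vanishing additive error. Let
\[ \tau(z)=\sum_{k\ge0}\operatorname{dist}(z,2^{-k}\mathbb Z),\qquad
\psi(z)=\frac1z\sum_{k\ge0}\operatorname{dist}(z,2^{-k}\mathbb Z)^2 . \]
Here $\tau$ is Takagi's continuous, nowhere differentiable function~\cite{lagarias}.

\begin{result}\label{r:comp}
Consider a compression duel with $\eta=\max_\omega p_\omega\le 1/256$. Up to an additive error $O(\sqrt\eta\log^2(1/\eta))$, all minimax strategies $\x,\y$ have $\SC(\x)=\sum_\omega\tau(p_\omega)$ and $\UC(\x,\y)=\sum_\omega\psi(p_\omega)$. Furthermore,
\[ \sum_\omega\psi(p_\omega)\le H(p)\le\OPT(p)
\qquad\text{and}\qquad \sum_\omega\tau(p_\omega)\le \OPT(p)+\frac13 . \]
The last inequality is an equality for the uniform source on $3\cdot2^k$ symbols.
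\end{result}

Thus, in the limit, competition makes each compressor worse by at most a third of a bit, and it never hurts a user who can choose between them. For typical sources it strictly helps her.

\begin{result}\label{r:block}
Let $p$ be the law of $k$ independent letters with a fixed distribution $q$ on a finite alphabet, where $\log(q_a/q_b)$ is irrational for some letters $a,b$. As $k\to\infty$, all minimax strategies $\x,\y$ of the compression duel satisfy
\[ \SC(\x)-H(p)\to\log\frac{\sqrt2\,e}{\pi}\approx0.2912,\qquad
\UC(\x,\y)-H(p)\to\frac{3/2-\gamma}{\ln2}-\frac32\approx-0.1687, \]
where $\gamma$ is Euler's constant.
\end{result}

Theorems~\ref{r:main} and~\ref{r:apps} hold for all priors, but we have not optimized their constants. We leave open whether $\SC\le\OPT+1/3$ and $\UC\le\OPT$ hold for every source with no error term, and whether the logarithmic term in Theorem~\ref{r:apps} is needed.

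\subsection{Related work}

Immorlica et al.~\cite{duel} compute exact or approximate minimax strategies for several duels and bound how often the classical algorithms can be beaten. The work closest to ours is that of Dehghani et al.~\cite{poc}, described above. Kempe and Lucier~\cite{kl} study welfare in a different model of competing search engines. Nica~\cite{nica} solves the game Guess Who, a race in which the players search for different targets and observe each other's progress.

The compression duel is older than dueling games. Cover~\cite{cover} proved that the Huffman code is a minimax strategy when all probabilities are powers of two. Feder~\cite{feder} proved that for every source it is unbeaten if the opponent is charged one extra bit. Yamamoto and Itoh~\cite{yi} showed that a \emph{pure} minimax strategy, when one exists, has optimal expected length. However, Congero and Zeger~\cite{cz} showed that for a large random source one exists only with vanishing probability. To our knowledge, no earlier work bounds the expected cost of mixed minimax strategies in compression, binary search, or sorting.

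Redundancy bounds for particular families are due to Gilbert and Moore~\cite{gm}, Moran and Yehudayoff~\cite{my}, and Dagan, Filmus, Gabizon, and Moran~\cite{dfgm}, among others. Theorem~\ref{r:main} turns each such bound into a bound on equilibria.

Two of our techniques have classical models. The stopping rule in Section~\ref{s:general} is in the spirit of the proof of the John--Nirenberg inequality~\cite{jn}. In Section~\ref{s:comp} we require a budget constraint to hold only in expectation, as in the investment game of Bell and Cover~\cite{bc} and in General Lotto games~\cite{hart}. The law that we find is the analogue, for bids that are powers of two, of the uniform law that solves those games.

\section{Model}

\subsection{Dueling games}

A dueling game has a finite set $\Omega$ of $n\ge2$ requests, a prior $p$ on $\Omega$, and a finite set of pure strategies. A pure strategy $T$ has cost $T(\omega)$ on request $\omega$. For mixed strategies $\x$ and $\y$, draw $T\sim\x$, $T'\sim\y$, and $\omega\sim p$ independently. The utility of the first player is
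\[ u(\x,\y)=\Pr[T(\omega)<T'(\omega)]-\Pr[T(\omega)>T'(\omega)]. \]
The game is symmetric and zero-sum. Hence $\x$ is \emph{minimax} if and only if $u(T,\x)\le0$ for every pure strategy $T$, and the Nash equilibria are the pairs of minimax strategies.

\begin{definition}
The \emph{social cost} of $\x$ is $\SC(\x)=\E[T(\omega)]$, and $\OPT(p)=\min_\x\SC(\x)$. The \emph{user cost} of $(\x,\y)$ is $\UC(\x,\y)=\E[\min\{T(\omega),T'(\omega)\}]$. The \emph{price of competition} $\PoC$ is the maximum of $\SC(\x)/\OPT(p)$ over minimax strategies $\x$.
\end{definition}

\subsection{Query duels}

A \emph{question} is a function on $\Omega$, and $\Q$ is a finite family of questions that distinguishes every two requests. A pure strategy is a decision tree. Each node $v$ carries a set $\Omega_v$ of requests, which is $\Omega$ at the root and a singleton at each leaf. An internal node asks a question of $\Q$ that is not constant on $\Omega_v$, and its children partition $\Omega_v$ according to the answer. We write $|v|$ for the depth of $v$, with the root at depth $0$. The cost $T(\omega)$ is the depth of the leaf $\{\omega\}$. A \emph{continuation} at $v$ is a tree of the same kind whose root carries $\Omega_v$.

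Requests of probability zero are allowed. They constrain the trees, and we omit them from all sums. If $\Q$ contains all yes/no questions, the trees are the complete prefix codes and we obtain the \emph{compression duel}.

For a mixed strategy $\x$ and an integer $l\ge0$, define
\[ S_\omega(l)=\Pr_{T\sim\x}[T(\omega)\ge l],\qquad g_\omega(l)=p_\omega\bigl(S_\omega(l)+S_\omega(l+1)\bigr). \]
The function $g_\omega$ is non-increasing and at most $2p_\omega$. We call $\sum_\omega g_\omega(T(\omega))$ the \emph{score} of $T$ against $\x$.

\begin{proposition}\label{p:score}
For every $\omega$ and every integer $a\ge0$,
\begin{equation}\label{e:tele}
\E_{T\sim\x}\bigl[g_\omega(T(\omega))\,\mathbf 1[T(\omega)\ge a]\bigr]=p_\omega S_\omega(a)^2 .
\end{equation}
Strategy $\x$ is minimax if and only if every tree has score at most $1$. In that case every tree in the support of $\x$ has score exactly $1$.
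\end{proposition}
\begin{proof}
The left side of~\eqref{e:tele} is $p_\omega\sum_{l\ge a}(S_\omega(l)^2-S_\omega(l+1)^2)$, which telescopes. A tree with cost $l$ on $\omega$ wins this request with probability $S_\omega(l+1)$ and loses it with probability $1-S_\omega(l)$. So $u(T,\x)$ is the score of $T$ minus $1$. Finally, by~\eqref{e:tele} with $a=0$, the expected score of $T\sim\x$ is $1$.
\end{proof}

\section{General framework}\label{s:general}

In this section we prove the redundancy principle and apply it. Our only assumption is that the ideal cost $\log(1/\mu_\omega)$ can be approached from every node and cannot be beaten by much. We write $z_+=\max\{z,0\}$, $H=H(p)$, and $\theta=5/7$.

\begin{definition}\label{d:tight}
Let $\rho:[0,\infty)\to[1,\infty)$ be non-decreasing and concave. A query duel is \emph{$\rho$-tight} if the following hold for every node $v$ of every tree and every distribution $\mu$ on $\{\omega\in\Omega_v:p_\omega>0\}$. Here $d(\omega)$ is the depth of $\omega$ within the continuation.
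\begin{itemize}
\item[(a)] Some continuation at $v$ has $\E_{\omega\sim\mu}\bigl(d(\omega)-\log(1/\mu_\omega)\bigr)_+\le\rho(H(\mu))$.
\item[(b)] Every continuation at $v$ has $\E_{\omega\sim\mu}\bigl(\log(1/\mu_\omega)-d(\omega)\bigr)_+\le\rho(H(\mu))$.
\end{itemize}
\end{definition}

Fix a $\rho$-tight duel and a minimax strategy $\x$. A request that is worth $g$ in the score should ideally be found after $\log(1/g)$ questions. For real $s\ge0$, let $a_\omega(s)$ be the first depth at which $\omega$ is at least $s$ questions behind this schedule:
\[ a_\omega(s)=\min\{l\ge0:\ l+\log g_\omega(l)\ge s\},\qquad A(s)=\sum_\omega p_\omega S_\omega(a_\omega(s))^2 . \]
We use the conventions $\min\emptyset=\infty$ and $S_\omega(\infty)=0$. By~\eqref{e:tele}, $A(s)$ is the expected score that $T\sim\x$ collects from requests with $T(\omega)\ge a_\omega(s)$. The next lemma is the main step.

\begin{lemma}\label{l:decay}
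Let $s\ge0$, $k>0$, and $s'=s+2k+2$. If $A(s')>0$ and $k\ge9\rho(H/A(s'))$, then $A(s')\le\theta A(s)$.
\end{lemma}
\begin{proof}
Write $A=A(s)$, $A'=A(s')$, and $a_\omega=a_\omega(s')$. Since $g_\omega(0)\le2$, we have $a_\omega\ge1$. Draw $T\sim\x$; all expectations are over $T$. Call $\omega$ \emph{late} if $T(\omega)\ge a_\omega$. Define the weights
\[ \nu_\omega=g_\omega\bigl(\min\{T(\omega),\,a_\omega-1\}\bigr),\qquad \nu(v)=\sum_{\omega\in\Omega_v}\nu_\omega . \]
Thus a late request is weighted by the score it would give at depth $a_\omega-1$. Any other request is weighted by its actual score.

\smallskip\noindent\emph{Stopping.}
Mark a node $v$ of $T$ if $|v|+\log\nu(v)\ge s+k$ and no proper ancestor of $v$ satisfies this inequality. The quantity $|v|+\log\nu(v)$ is at most $1$ at the root, and it grows by at most $1$ from a node to its child. So every marked node satisfies
\begin{equation}\label{e:marked}
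s+k\le|v|+\log\nu(v)\le s+k+1 .
\end{equation}
The sets $\Omega_v$ of the marked nodes are disjoint, and we call their elements \emph{covered}. A late request satisfies
\begin{equation}\label{e:late}
\log\nu_\omega\ge\log g_\omega(a_\omega)\ge s'-a_\omega .
\end{equation}
Hence $T(\omega)+\log\nu_\omega\ge s'\ge s+k$, so its leaf or an ancestor of its leaf is marked. Every late request is therefore covered.

Let $B$ be the expected total weight of the late requests, and let $R$ be the expected total weight of the covered requests that are not late. Put $N=B+R$. Then
\begin{equation}\label{e:B}
B=\sum_\omega S_\omega(a_\omega)\,g_\omega(a_\omega-1)\ge2\sum_\omega p_\omega S_\omega(a_\omega)^2=2A' .
\end{equation}

For a marked node $v$, let $\mu^v_\omega=\nu_\omega/\nu(v)$ for $\omega\in\Omega_v$. Gibbs' inequality gives $H(\mu^v)\le\sum_{\omega}\mu^v_\omega\log(1/p_\omega)$. Since $\nu_\omega\le2p_\omega$, it follows that $\sum_{v\text{ marked}}\nu(v)H(\mu^v)\le2H$. By Jensen's inequality and $N\ge2A'$,
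\begin{equation}\label{e:rho}
\E\sum_{v\text{ marked}}\nu(v)\,\rho(H(\mu^v))\le N\rho(2H/N)\le N\rho(H/A')\le\frac{kN}9 .
\end{equation}

\smallskip\noindent\emph{The deviation.}
Obtain $T'$ from $T$ by replacing the subtree at each marked node $v$ with the continuation that (a) provides for $\mu^v$. Call $\omega\in\Omega_v$ \emph{unlucky} if $T'(\omega)-|v|>\log(1/\mu^v_\omega)+k$. By Markov's inequality and~\eqref{e:rho}, the unlucky requests have expected total weight at most $N/9$. If $\omega$ is late and not unlucky, then~\eqref{e:marked} and~\eqref{e:late} give
\[ T'(\omega)\le|v|+\log\nu(v)-\log\nu_\omega+k\le(s+2k+1)-(s'-a_\omega)=a_\omega-1 . \]
So $\omega$ contributes at least $\nu_\omega$ to the score of $T'$.

On the covered requests, the expected score of $T'$ is therefore at least $B-N/9$, whereas that of $T$ is exactly $A'+R$. The two trees agree on all other requests. By Proposition~\ref{p:score}, $T'$ never scores more than $T$. Hence $B-N/9\le A'+R$, that is,
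\begin{equation}\label{e:one}
8B\le9A'+10R .
\end{equation}

\smallskip\noindent\emph{Bounding $R$.}
Let $v$ be marked and let $\omega\in\Omega_v$ not be late, so that $\nu_\omega=g_\omega(T(\omega))$. There are two cases.
\begin{itemize}
\item If $T(\omega)+\log\nu_\omega\ge s$, then $a_\omega(s)\le T(\omega)<a_\omega(s')$. By~\eqref{e:tele}, such requests have expected total weight at most $A-A'$.
\item Otherwise, \eqref{e:marked} gives $T(\omega)-|v|<\log(1/\mu^v_\omega)-k$. Apply (b) to the subtree of $T$ at $v$. By Markov's inequality and~\eqref{e:rho}, such requests have expected total weight at most $N/9$.
\end{itemize}
Hence $R\le A-A'+N/9$, that is,
\begin{equation}\label{e:two}
8R\le9(A-A')+B .
\end{equation}
Inequalities~\eqref{e:one} and~\eqref{e:two} give $64B\le72A'+90(A-A')+10B$, which simplifies to $3B+A'\le5A$. By~\eqref{e:B} we conclude that $7A'\le5A$.
\end{proof}

\begin{theorem}[Redundancy principle, general form]\label{t:general}
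Let $\x$ be a minimax strategy of a $\rho$-tight query duel. Put $\rho_j=\rho(H\theta^{-j})$ and $s_j=20(\rho_1+\dots+\rho_j)$. Then
\[ \SC(\x)\le H+\frac32+20\sum_{j\ge1}\theta^{(j-1)/2}\rho_j , \]
and for every integer $j\ge0$,
\[ \Pr_{T\sim\x,\,\omega\sim p}\bigl[T(\omega)\ge\log(1/p_\omega)+s_j+j\bigr]\le2\theta^{j/2}. \]
\end{theorem}
\begin{proof}
We first show by induction that $A(s_j)\le\theta^j$. This is clear for $j=0$. Suppose that it holds for $j-1$ but $A(s_j)>\theta^j$. Take $k=10\rho_j-1$. Then $s_j=s_{j-1}+2k+2$ and $k\ge9\rho_j\ge9\rho(H/A(s_j))$. Lemma~\ref{l:decay} gives $A(s_j)\le\theta A(s_{j-1})\le\theta^j$, a contradiction.

Now draw $T\sim\x$ and $\omega\sim p$, and let
\[ D=\max_{0\le l\le T(\omega)}\bigl(l+\log g_\omega(l)\bigr),\qquad V=\log\frac1{S_\omega(T(\omega))}. \]
Since $g_\omega(l)\ge p_\omega S_\omega(l)$, we have
\begin{equation}\label{e:excess}
T(\omega)\le\log(1/p_\omega)+D+V .
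\end{equation}
The event $D\ge s$ is the event $T(\omega)\ge a_\omega(s)$. By the Cauchy--Schwarz inequality,
\[ \Pr[D\ge s_j]=\sum_\omega p_\omega S_\omega(a_\omega(s_j))\le\sqrt{A(s_j)}\le\theta^{j/2}. \]
For fixed $\omega$, the event $V\ge z$ says that $T(\omega)$ is at least the first $l$ with $S_\omega(l)\le2^{-z}$. So $\Pr[V\ge z]\le2^{-z}$. Together with~\eqref{e:excess}, these two bounds give the tail estimate. They also give $\E V\le\log e<3/2$ and $\E D\le\sum_{j\ge1}(s_j-s_{j-1})\theta^{(j-1)/2}$. Taking expectations in~\eqref{e:excess} completes the proof.
\end{proof}

\subsection{Duels with yes/no questions}

For yes/no questions, condition (b) follows from Kraft's inequality $\sum_\omega2^{-d(\omega)}\le1$.

\begin{proof}[Proof of Theorem~\ref{r:main}]
For any continuation, Jensen's and Kraft's inequalities give
\begin{equation}\label{e:kraft}
\E_\mu\bigl(\log(1/\mu_\omega)-d(\omega)\bigr)_+\le\E_\mu\log\bigl(1+2^{-d(\omega)}/\mu_\omega\bigr)\le1 .
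\end{equation}
For (a), take an optimal tree for $\mu$, restrict it to $\Omega_v$, and delete the questions that become constant. This continuation has $\E_\mu[d(\omega)-\log(1/\mu_\omega)]\le r$. By~\eqref{e:kraft}, the positive part has expectation at most $r+1$. So the duel is $\rho$-tight for the constant function $\rho=r+1$.

A point mass shows that $r\ge1$. Since $20/(1-\sqrt\theta)<129.2$, Theorem~\ref{t:general} gives $\SC(\x)\le H+130(r+1)$. The tail bound follows from $s_j+j\le21(r+1)j$.
\end{proof}

We have $r\le1$ for compression by Shannon's bound, $r\le2$ for the questions ``is $\omega\le i$?'' on an ordered set~\cite{gm}, and $r\le2m$ for identifying a permutation of $m$ items by comparisons~\cite{my}. As $H\le\OPT$, this proves the first two parts of Theorem~\ref{r:apps}.

The tail bound also compares $\x$ with any tree $Y$ request by request. Kraft's inequality gives $\Pr[Y(\omega)\le\log(1/p_\omega)-j]\le2^{-j}$. Hence, for every non-increasing valuation $f$ with values in $[0,1]$,
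\[ \E f(T(\omega))\ \ge\ \E f\bigl(Y(\omega)+22(r+1)j\bigr)-3\theta^{j/2}. \]
In the compression duel, a constant number of extra bits therefore makes the additive welfare loss as small as we wish, for all such valuations at once.

\subsection{Binary search duel}

In the binary search duel each player chooses a binary search tree on an ordered set of keys. The cost of a key is the number of nodes on its search path. This is a query duel. The requests are the keys together with the gaps before, between, and after them, and the gaps have probability zero. A question compares the request with a key and answers $<$, $=$, or $>$. Because of the gaps, a key is identified only by the answer $=$, so the decision trees are exactly the binary search trees. Kraft's inequality fails here, and we need the general form of the principle.

\begin{lemma}\label{l:bst}
The binary search duel is $\rho$-tight for $\rho(h)=1+2\log(1+h)$.
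\end{lemma}
\begin{proof}
Both conditions are trivial at a leaf. At any other node, a continuation is a search tree on an interval of keys.

For (a), always compare with a weighted median of the remaining keys, as in~\cite{mehlhorn}. A key of cost $d$ is then the root of a subtree of mass at most $2^{1-d}$. Hence $d(\omega)\le\log(1/\mu_\omega)+1$.

For (b), put $h_\omega=\log(1/\mu_\omega)$ and $z_\omega=2^{-d(\omega)}/\bigl(d(\omega)(d(\omega)+1)\bigr)$. At most $2^{d-1}$ keys have cost $d$, so $\sum_\omega z_\omega\le1$. If $d(\omega)<h_\omega$, then
\[ h_\omega-d(\omega)=\log\frac{z_\omega}{\mu_\omega}+\log\bigl(d(\omega)(d(\omega)+1)\bigr)\le\log\Bigl(1+\frac{z_\omega}{\mu_\omega}\Bigr)+2\log(1+h_\omega). \]
The right side is non-negative for every $\omega$. By Jensen's inequality its expectation is at most $1+2\log(1+H(\mu))$.
\end{proof}

The next theorem is the last part of Theorem~\ref{r:apps}.

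\begin{theorem}
Every minimax strategy $\x$ of the binary search duel has $\SC(\x)\le\OPT+O(\log(1+\OPT))$.
\end{theorem}
\begin{proof}
The function of Lemma~\ref{l:bst} satisfies $\rho(H\theta^{-j})\le\rho(H)+j$. So Theorem~\ref{t:general} gives $\SC(\x)\le H+O(\rho(H))$. Condition (b) at the root gives $H\le\OPT+\rho(H)$. Since $\OPT\ge1$, this also implies $H=O(\OPT)$, and the theorem follows.
\end{proof}

\subsection{Lower bounds}

The next two propositions prove Theorem~\ref{r:lower}.

\begin{proposition}
For every $m\ge2$ there is a yes/no query duel with $m\le r\le m+1$ and a minimax strategy $\x$ with $\SC(\x)\ge\OPT+m/6-O(\log m)$.
\end{proposition}
\begin{proof}
The requests are $*$ with probability $2/3$, $b_1,\dots,b_m$ with probability $1/(3m)$ each, and $c_1,\dots,c_m$ with probability $0$. The questions test membership in a pair $C_j=\{b_j,c_j\}$ or in a subset of $\{b_1,\dots,b_m\}$. Every tree must ask all the $C_j$ on the path to $*$, so $r\ge m$.

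Let $\x$ ask the $C_j$ in a uniformly random order, with one more question after a positive answer. These trees have depth at most $m+1$, so $r\le m+1$. A tree with any other question on the path to $*$ loses to $\x$ with probability at least $2/3$. Every remaining tree has the same costs as a tree in the support of $\x$, and its utility against $\x$ is $0$ by symmetry. So $\x$ is minimax, and $\SC(\x)=2m/3+(m+3)/6$.

On the other hand, a tree that starts with the question $\{b_1,\dots,b_m\}$ can achieve expected cost $2m/3+O(\log m)$.
\end{proof}

\begin{proposition}
There are query duels with $\PoC=\Omega(n^{1/4})$.
\end{proposition}
\begin{proof}
Let $M\ge3$, $K=2M^3$, and $\delta=3/(2M)$. The requests are $*$ and the cells of a table with rows $0,\dots,M$ and columns $1,\dots,K$. We use unnormalized weights: $\delta$ for $*$, zero for the cells of row $0$, and $1/K$ for every other cell. The total weight is $M+\delta$.

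There is one question for each column and one for each of the rows $1,\dots,M$. It reveals the request if the request lies in that row or column, and otherwise answers ``no''. Because of row $0$, a tree is a sequence that contains all columns and some number $k$ of rows, and ends with a column. The cost of $*$ is $K+k$.

Let $\x$ ask $M-1$ uniformly random rows in random order, and then all columns in random order. For a cell of positive weight, let $\phi(l)=S_\omega(l)+S_\omega(l+1)$. Then $\phi(l)=(2(M-l)+1)/M\ge3/M$ for $1\le l<M$, and $\phi(l)\le2/M$ for $l\ge M$. Moreover,
\[ \sum_{l=1}^{M-2}\phi(l)=M-\frac4M,\qquad\sum_{l=1}^{M-1}\phi(l)=M-\frac1M,\qquad\sum_{l\ge M}\phi(l)=\frac KM . \]

We claim that every tree has unnormalized score at most $M+\delta$. The columns asked before position $M$ contribute at most $M^2/K=1/(2M)$ in total. Apart from this, the cells of a row contribute at most $\phi(l)$ if the row is asked at position $l<M$, at most $2/M$ if it is asked later, and at most $1/M$ if it is never asked. Request $*$ contributes $0$, $\delta$, or $2\delta$ when $k=M$, $k=M-1$, or $k\le M-2$, respectively. There are four cases.
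\begin{itemize}
\item If $k=M$, the score is at most $(M-\frac1M)+\frac2M+\frac1{2M}=M+\delta$.
\item If $k=M-1$ and all the rows asked come first, the score is exactly $(M-\frac1M)+\frac1M+\delta=M+\delta$.
\item If $k=M-1$ otherwise, it is at most $(M-\frac4M)+\frac2M+\frac1M+\frac1{2M}+\delta<M+\delta$.
\item If $k\le M-2$, it is at most $(M-\frac4M)+\frac2M+\frac1{2M}+2\delta=M+\delta$.
\end{itemize}
So $\x$ is minimax by Proposition~\ref{p:score}.

The omitted row alone gives $\x$ a weighted cost of at least $K/2=M^3$. Asking all $M$ rows first has weighted cost at most $M^2+\delta(M+K)\le5M^2$. Hence $\PoC\ge M/5$, while $n=\Theta(M^4)$.
\end{proof}

\section{Price of competition in the compression duel}\label{s:comp}

In this section the requests are source symbols of positive probability, and $\eta=\max_\omega p_\omega\le1/256$. We first describe an explicit law for the length of each codeword. We then prove that every minimax strategy is close to this law, and finally we compute its cost.

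We use the following form of the converse of Kraft's inequality. If some symbols are assigned lengths $l_\omega$ with $\sum2^{-l_\omega}<1$, then some tree has $T(\omega)\le l_\omega$ for all of them. Indeed, we can give the other symbols sufficiently long codewords and then contract the nodes that have a single child.

\subsection{The tent law}

For $0<z\le1/2$ and an integer $l\ge0$, let $t_z(l)=\operatorname{dist}(z,2^{1-l}\mathbb Z)$. Then $t_z(0)=t_z(1)=z$ and $t_z(l)\le2^{-l}$. The lattice $2^{-l}\mathbb Z$ consists of $2^{1-l}\mathbb Z$ and its midpoints, so
\begin{equation}\label{e:tent}
t_z(l+1)=\min\{t_z(l),\ 2^{-l}-t_z(l)\}.
\end{equation}
After rescaling, this is the iteration of the tent map. The \emph{tent law} with parameter $z$ is the law of the positive integer $L$ with $\Pr[L\ge l]=t_z(l)/z$.

\begin{lemma}\label{l:tent}
Let $L$ have the tent law with parameter $z$, and let $g^*(l)=t_z(l)+t_z(l+1)$.
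\begin{itemize}
\item[(i)] $g^*(l)\le2^{-l}$, with equality whenever $\Pr[L=l]>0$.
\item[(ii)] $2^{-L}\le2z$ and $\E\,2^{-L}=z$.
\item[(iii)] $\sum_{l\ge1}t_z(l)^2/z=\psi(z)\le z\log(1/z)$.
\item[(iv)] $\sum_{l\ge1}t_z(l)=\tau(z)\le(k-1)z+\frac43\,2^{-k}$ for every integer $k\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is immediate from~\eqref{e:tent}. It gives $2^{-L}=g^*(L)\le2z$. Telescoping as in~\eqref{e:tele}, we get $\E\bigl[2^{-L}\mathbf 1[L\ge l]\bigr]=t_z(l)^2/z$. The case $l=1$ completes (ii).

Summing over $l\ge1$ gives $\psi(z)=\E[L\,2^{-L}]$. The function $w\log(1/w)$ is concave, so (iii) follows from (ii) by Jensen's inequality.

For (iv), bound each of the first $k-1$ terms by $z$ and group the others in consecutive pairs. By (i) these pairs sum to at most $2^{-k}(1+\frac14+\frac1{16}+\cdots)$.
\end{proof}

By (i) and Kraft's inequality, no code beats lengths drawn from the tent laws. By (ii), these lengths satisfy Kraft's inequality in expectation. This yields an explicit, nearly unbeatable strategy.

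\begin{proposition}
Go through the symbols in a fixed order, and draw $L_\omega$ independently from the tent law with parameter $p_\omega$. Keep the drawn lengths as long as their Kraft sum stays below $1$, and complete them to a tree. The resulting strategy $\hat\x$ has $u(Y,\hat\x)\le2\eta+2\sqrt{2\eta}$ for every tree $Y$.
\end{proposition}
\begin{proof}
Number the symbols $1,\dots,n$ and let $Z_j=\sum_{i\le j}(2^{-L_i}-p_i)$. By Lemma~\ref{l:tent}(ii), this is a martingale with $\E Z_n^2\le\sum_i2p_i^2\le2\eta$. Let $J$ be the first index at which the Kraft sum is at least $1$, or $J=n$ if there is none. The symbols whose lengths are not kept have total probability at most $\eta+|Z_J|$. Optional stopping gives $\E|Z_J|\le\sqrt{2\eta}$.

Against the lengths $L_\omega$ themselves, $Y$ has utility at most $\sum_\omega2^{-Y(\omega)}-1\le0$ by Lemma~\ref{l:tent}(i). Shortening a codeword does not help $Y$. Each symbol whose length is not kept adds at most $2p_\omega$ to the utility of $Y$.
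\end{proof}

\subsection{Structure of minimax strategies}

To bound the price of competition we must treat all minimax strategies. Fix one, $\x$. The first lemma shows that it puts a single price $\lambda\approx1$ on the Kraft budget, and that at this price the symbols yield almost no surplus.

\begin{lemma}\label{l:price}
There are $\lambda\ge0$ and $\alpha_\omega\ge0$ such that the slacks $e_\omega(l)=\alpha_\omega+\lambda2^{-l}-g_\omega(l)$ are non-negative for all $l\ge0$. Moreover, with $\delta_\omega=\E_{T\sim\x}\,e_\omega(T(\omega))$,
\[ \sum_\omega\delta_\omega\le2\eta,\qquad\sum_\omega\alpha_\omega\le4\sqrt\eta,\qquad|\lambda-1|\le4\sqrt\eta . \]
\end{lemma}
\begin{proof}
Note that $g_\omega(l)=0$ for $l\ge n$. Consider the following linear program in variables $y_{\omega,l}\ge0$, for $0\le l\le n$:
\[ \text{maximize }\sum_{\omega,l}g_\omega(l)\,y_{\omega,l}\quad\text{subject to}\quad\sum_ly_{\omega,l}\le1\ \ \forall\omega,\qquad\sum_{\omega,l}2^{-l}y_{\omega,l}\le1 . \]
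A basic optimal solution has at most $n+1$ positive variables, counting the slack variables. So all symbols, with at most one exception, receive either a single length with $y_{\omega,l}=1$ or no length. Discard the exceptional symbol. If there is none, discard any one symbol that receives a length. This lowers the objective by at most $2\eta$, and the remaining lengths have Kraft sum below $1$. By Proposition~\ref{p:score}, the optimum is therefore at most $1+2\eta$.

Duality now gives $\lambda,\alpha_\omega\ge0$ with $e_\omega(l)\ge0$ and $\lambda+\sum_\omega\alpha_\omega\le1+2\eta$. Since $g_\omega\le2p_\omega$, we may assume $\alpha_\omega\le2p_\omega$. The trees in the support of $\x$ have score $1$ and satisfy Kraft's inequality, so
\begin{equation}\label{e:slack}
0\le\sum_\omega\delta_\omega\le\sum_\omega\alpha_\omega+\lambda-1\le2\eta .
\end{equation}

Fix $\omega$ and write $t(l)=p_\omega S_\omega(l)$. For $l\ge1$ we have $2t(l)\le g_\omega(l-1)\le\alpha_\omega+2\lambda2^{-l}$. Hence $e_\omega(l)\ge\alpha_\omega/2-t(l+1)$, and
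\[ p_\omega\delta_\omega=\sum_{l\ge1}\bigl(t(l)-t(l+1)\bigr)e_\omega(l)\ge\int_0^{p_\omega}\Bigl(\frac{\alpha_\omega}2-w\Bigr)_+dw=\frac{\alpha_\omega^2}8 . \]
By the Cauchy--Schwarz inequality, $\sum_\omega\alpha_\omega\le\sum_\omega\sqrt{8p_\omega\delta_\omega}\le4\sqrt\eta$. The bound on $\lambda$ now follows from~\eqref{e:slack}.
\end{proof}

Small slack forces the recursion~\eqref{e:tent} to hold approximately. This determines the law of $T(\omega)$ near $\log(1/p_\omega)$. Much longer codewords have almost no effect on the score, and we control them by the redundancy principle.

\begin{theorem}\label{t:unique}
Every minimax strategy of the compression duel satisfies
\[ \sum_\omega\sum_{l\ge1}\bigl|p_\omega S_\omega(l)-t_{p_\omega}(l)\bigr|=O\bigl(\sqrt\eta\,\log^2(1/\eta)\bigr). \]
\end{theorem}
\begin{proof}
Fix $\omega$. Write $z=p_\omega$, $t(l)=zS_\omega(l)$, $m(l)=t(l)-t(l+1)$, and $\Delta_\omega(l)=|t(l)-t_z(l)|$. With the notation of Lemma~\ref{l:price},
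\begin{equation}\label{e:me}
\sum_lm(l)\,e_\omega(l)=z\delta_\omega .
\end{equation}
Let $l_\omega$ be the integer with $2z\le2^{-l_\omega}<4z$, and let $J$ be a positive integer to be chosen. We consider three ranges of lengths.

\smallskip\noindent\emph{Lengths $l\le l_\omega$.}
Here $t_z(l)=z$. For $l<l_\omega$ we have $2^{-l}\ge4z$. Since $\lambda\ge3/4$,
\[ e_\omega(l)\ge\tfrac34\,2^{-l}-2z\ge\tfrac14\,2^{-l}\ge2^{l_\omega-l-1}z\ge(l_\omega-l)z . \]
By~\eqref{e:me}, $\sum_{l\le l_\omega}\Delta_\omega(l)=\sum_{l<l_\omega}(l_\omega-l)\,m(l)\le\delta_\omega$. Over all symbols, this range contributes at most $2\eta$.

\smallskip\noindent\emph{Lengths $l_\omega<l\le l_\omega+J$.}
By the definitions of $m$ and $e_\omega$,
\[ t(l+1)=\min\{t(l),\ \alpha_\omega+\lambda2^{-l}-t(l)\}-\min\{m(l),e_\omega(l)\}. \]
By~\eqref{e:me}, the last minimum lies between $0$ and $\sqrt{z\delta_\omega}$. Comparing with~\eqref{e:tent}, we get for all $l\ge l_\omega$
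\[ \Delta_\omega(l+1)\le\Delta_\omega(l)+\epsilon_\omega,\qquad\text{where }\epsilon_\omega=\alpha_\omega+4p_\omega|\lambda-1|+\sqrt{p_\omega\delta_\omega}. \]
Hence $\Delta_\omega(l_\omega+j)\le\delta_\omega+j\epsilon_\omega$. Lemma~\ref{l:price} and the Cauchy--Schwarz inequality give $\sum_\omega\epsilon_\omega\le22\sqrt\eta$. So this range contributes $O(J^2\sqrt\eta)$.

\smallskip\noindent\emph{Lengths $l>l_\omega+J$.}
We have $l_\omega>\log(1/p_\omega)-2$ and $t_z(l_\omega+j)\le4z\,2^{-j}$. Therefore
\[ \sum_\omega\Delta_\omega(l_\omega+j)\le\Pr\bigl[T(\omega)\ge\log(1/p_\omega)+j-2\bigr]+4\cdot2^{-j}. \]
By Theorem~\ref{r:main} with $r=1$, this is $O(2^{-cj})$ for an absolute constant $c>0$. So this range contributes $O(2^{-cJ})$.

\smallskip
Taking $J=\lceil c^{-1}\log(1/\eta)\rceil$ completes the proof.
\end{proof}

\subsection{Social cost and user cost}

\begin{proof}[Proof of Theorem~\ref{r:comp}]
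Let $S_\omega$ and $S'_\omega$ be the tail probabilities of $\x$ and $\y$. Then
\[ \SC(\x)=\sum_\omega\sum_{l\ge1}p_\omega S_\omega(l),\qquad\UC(\x,\y)=\sum_\omega\sum_{l\ge1}p_\omega S_\omega(l)S'_\omega(l). \]
For $a,b,c\in[0,1]$ we have $|ab-c^2|\le|a-c|+|b-c|$. So both estimates follow from Theorem~\ref{t:unique}.

Lemma~\ref{l:tent}(iii) gives $\sum_\omega\psi(p_\omega)\le H(p)$. Next, let $Y$ be a Huffman tree and apply Lemma~\ref{l:tent}(iv) with $k=Y(\omega)$:
\[ \sum_\omega\tau(p_\omega)\le\sum_\omega p_\omega(Y(\omega)-1)+\frac43\sum_\omega2^{-Y(\omega)}=\OPT(p)+\frac13 . \]

Finally, consider the uniform source with $z=2^{-k}/3$. A third of the Huffman codewords have length $k+1$ and the others have length $k+2$, so $\OPT=k+5/3$. Also $t_z(l)=z$ for $l\le k+1$, and $t_z(k+1+j)=2^{-j}z$ for $j\ge1$. Hence $\sum_\omega\tau(p_\omega)=k+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{r:block}]
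Here $\eta\to0$ as $k\to\infty$. For $i\in\{1,2\}$ define
\[ F_i(z)=\sum_{l\ge1}\bigl(t_z(l)/z\bigr)^i-\log(1/z). \]
By Theorem~\ref{r:comp}, the two differences in the statement equal $\E_{\omega\sim p}F_i(p_\omega)+o(1)$ for $i=1$ and $i=2$, respectively.

The series converges locally uniformly, so $F_i$ is continuous on $(0,1/2]$. Since $t_{z/2}(l+1)=t_z(l)/2$, we have $F_i(z/2)=F_i(z)$. For each integer $h\ne0$, the irrationality assumption gives
\[ \bigl|\E_{\omega\sim p}\,e^{2\pi\mathrm i h\log p_\omega}\bigr|=\Bigl|\sum_aq_ae^{2\pi\mathrm i h\log q_a}\Bigr|^k\to0 . \]
So $\log p_\omega$ becomes uniformly distributed modulo $1$. Let $\|w\|$ be the distance from $w$ to the nearest integer. Substituting $w=2^{l-1}z$ in the $l$-th term of $F_i$, we obtain
\[ \E F_i(p_\omega)\to\int_1^2F_i(2^{-s})\,ds=\frac{I_i}{\ln2}-\frac12,\qquad\text{where }I_i=\int_{1/2}^\infty\frac{\|w\|^i}{w^{i+1}}\,dw . \]
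Integration by parts and Wallis' product give
\[ I_1=1+\sum_{j\ge1}\ln\Bigl(1-\frac1{4j^2}\Bigr)=1+\ln\frac2\pi . \]
In the same way, using $\sum_{j\le J}\frac2{2j-1}=\ln J+\gamma+2\ln2+o(1)$,
\[ I_2=\frac12+\sum_{j\ge1}\Bigl(\ln\frac{2j+1}{2j-1}-\frac1{2j-1}-\frac1{2j+1}\Bigr)=\frac32-\gamma-\ln2 . \]
Substituting these values gives the two limits.
\end{proof}

The second limit is negative. This does not contradict the source coding theorem, because the user is not charged for recording which of the two codes she chose. It shows that, for these sources, two compressors that only try to beat each other serve her strictly better than a single optimal one.

\end{document}
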